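\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Continuous state branching processes in random environment: sharp conditions for the extinction and explosion rates.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Palau and Pardo found five regimes for the survival probability, and three for the non-explosion probability, of a stable continuous state branching process in a Brownian environment. We obtain all eight regimes for general branching mechanisms in L\'evy environments. Grey's condition is enough for the normalised probabilities to converge, with no comparison to a stable mechanism. We also determine when the limits are positive. For survival, the criterion is an $x\log x$ moment in the critical and strongly subcritical regimes, and an $x\log^2x$ moment in the weakly and intermediately subcritical regimes. In the critical and intermediate regimes, necessity is proved under a finite variance assumption on the environment. Similar criteria hold for explosion, including in the supercritical-explosion regime, which was open outside the stable case. Yaglom limits follow in the three subcritical regimes.

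\bigskip

\noindent {\sc Key words and phrases}: Continuous state branching processes, L\'evy environment, Grey's condition, survival and non-explosion probabilities, logarithmic moments, Yaglom limit.

\bigskip

\noindent MSC 2020 subject classifications: 60J80, 60G51, 60K37.
\end{abstract}

\section{Introduction}

A {\it continuous-state branching process} (CB-process) is a Markov process $Y$ on $[0,\infty]$ such that $\e_x[e^{-\lambda Y_t}]=e^{-xu_t(\lambda)}$, where $\partial_tu_t=-\psi(u_t)$ and $u_0(\lambda)=\lambda$. The function $\psi$ is its branching mechanism. Grey \cite{Grey} showed that the accessibility of $0$ and $\infty$ is decided by the integrability of $1/|\psi|$ at $\infty$ and at $0$, respectively.

In a random environment the linear part of $\psi$ can be counted as part of the environment. We call the remaining part $\psi_0$. To study survival, we take any finite mean mechanism for which $0$ is accessible, that is
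\begin{equation}\label{E}
\psi_0(\lambda)=\gamma^2\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\mu(\ud x),\qquad \int^\infty\frac{\ud\lambda}{\psi_0(\lambda)}<\infty,
\end{equation}
with $\int(x\wedge x^2)\mu(\ud x)<\infty$. To study explosion, we take any bounded variation mechanism without killing for which $\infty$ is accessible, that is
\begin{equation}\label{X}
\psi_0(\lambda)=-\int_{(0,\infty)}(1-e^{-\lambda x})\mu(\ud x),\qquad \int_{0+}\frac{\ud\lambda}{|\psi_0(\lambda)|}<\infty,
\end{equation}
with $\int(1\wedge x)\mu(\ud x)<\infty$. The two integral tests cannot be dropped: without them the survival probability, respectively the non-explosion probability, equals $1$ at all times \cite{HLX,CPexp}. For $k=1,2$, we will use the conditions
\[
(L_k):\ \int^\infty x\log^k (x)\,\mu(\ud x)<\infty,\qquad\qquad (L'_k):\ \int_{0+}x\log^k(1/x)\,\mu(\ud x)<\infty .
\]

Our starting point is the work of Palau and Pardo \cite{PP}, which followed B\"oinghoff and Hutzenthaler \cite{BH} and Bansaye et al.\ \cite{BPS13}. For a Brownian environment and $\psi_0(\lambda)=c_\beta\lambda^{1+\beta}$, Theorems 2 and 3 of \cite{PP} give the exact rates of the non-explosion and survival probabilities. Li and Xu \cite{LX} and Palau et al.\ \cite{PPS} extended the stable case to L\'evy environments. These papers rely on a closed formula in terms of an exponential functional of the environment, which is not available for general mechanisms.

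The closest results for general mechanisms are the following. Most of them assume that, for some $\beta\in(0,1]$ and $C>0$,
\begin{equation}\label{lower}
\psi_0(\lambda)\ge C\lambda^{1+\beta}\qquad\textrm{for all }\lambda\ge0.
\end{equation}
Bansaye et al.\ \cite{BPS} treat the critical regime under Spitzer's condition, and their hypotheses include (\ref{lower}) and $(L_2)$. Cardona-Tob\'on and Pardo \cite{CPweak} treat the weakly subcritical regime when (\ref{lower}) holds and $\psi_0$ is regularly varying at $0$ with index $1+\beta$. They expect that $(L_2)$ can replace regular variation in their key step. In \cite{CPstrong} they treat the strongly and intermediately subcritical regimes under $(L_1)$ and an implicit integrability hypothesis, together with (\ref{lower}) in the intermediate regime. In \cite{CPexp} they treat the subcritical-explosion regime under an integral condition, and the critical-explosion regime under a comparison with a stable mechanism and a moment condition which is $(L_2')$ for environments of finite variance. The supercritical-explosion regime is left open there.

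Our main results are Theorems \ref{thexp} and \ref{thsurv}. They show that, in every regime, the normalised probability converges with no assumption on $\psi_0$ beyond (\ref{E}) or (\ref{X}), and they decide when the limit is positive. For a Brownian environment with drift $\mathbf m$ and variance $\sigma^2$, they read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Probability & Regime & Rate & Limit is positive\\
\hline
Survival & $\mathbf m>0$ & $1$ & always\\
 & $\mathbf m=0$ & $t^{-1/2}$ & iff $(L_1)$\\
 & $-\sigma^2<\mathbf m<0$ & $t^{-3/2}e^{-\mathbf m^2t/2\sigma^2}$ & iff $(L_2)$\\
 & $\mathbf m=-\sigma^2$ & $t^{-1/2}e^{-\sigma^2t/2}$ & iff $(L_2)$\\
 & $\mathbf m<-\sigma^2$ & $e^{(\mathbf m+\sigma^2/2)t}$ & iff $(L_1)$\\
\hline
Non-explosion & $\mathbf m<0$ & $1$ & always\\
 & $\mathbf m=0$ & $t^{-1/2}$ & iff $(L'_1)$\\
 & $\mathbf m>0$ & $t^{-3/2}e^{-\mathbf m^2t/2\sigma^2}$ & iff $(L'_2)$\\
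\hline
\end{tabular}
\end{center}
In particular, the critical regimes need one logarithm less than was assumed in \cite{BPS,CPexp}. For L\'evy environments, in the critical and intermediate regimes we prove convergence and sufficiency under Spitzer's condition, and necessity under finite variance. We do not find the true order of decay when a limit vanishes, and we do not consider heavy-tailed subcritical environments.

The method is to read the backward equation of \cite{PP,HLX} forwards and on a logarithmic scale. Both problems then concern the lifetime of a L\'evy process with a monotone drift. Related dualities appear in Foucart and Vidmar \cite{FV}. A renewal inequality for this lifetime (Lemma \ref{uniform}) replaces (\ref{lower}), and a discretisation of the drift (Proposition \ref{critpos}) gives the sharp critical condition. The general plan of splitting according to the infimum of the environment, and of keeping only the two ends of the path in the weakly subcritical regime, is due to Afanasyev et al.\ \cite{AGKV,ABKV} and was used in \cite{BPS,CPweak,LX}. The use of time reversal with an Esscher transform in the last two regimes follows \cite{GKV,CPstrong}.

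Section 2 defines the model and the auxiliary process, and Section 3 studies the lifetime of the latter. Section 4 contains the explosion and survival theorems and the Yaglom limits. Section 5 returns to the Brownian case, where the critical constant is explicit.

\section{CB-processes in a L\'evy random environment}

Let $\xi$ be a L\'evy process started from $0$, with filtration $(\F_t)$. As in \cite{CPweak,CPexp}, we assume that it is not a compound Poisson process. The {\it CB-process in the environment $\xi$}, denoted by $Z$, is obtained by adding to the stochastic equation of a CB-process with mechanism $\psi_0$ the integral of $Z_{-}$ against the stochastic logarithm of $e^\xi$, see \cite{HLX,PP18}. We only use that $Z$ is Markov and that, for $z,\lambda,t>0$,
\begin{equation}\label{laplace}
\e_z\Big[\exp\{-\lambda Z_te^{-\xi_t}\}\,\Big|\,\xi\Big]=\exp\{-zv_t(0,\lambda)\},
\end{equation}
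where $v_t(\cdot,\lambda)$ is the positive absolutely continuous solution of
\begin{equation}\label{backward}
\frac{\partial}{\partial s}v_t(s,\lambda)=e^{\xi_s}\psi_0\big(v_t(s,\lambda)e^{-\xi_s}\big),\qquad v_t(t,\lambda)=\lambda.
\end{equation}
This is \cite[Theorem 3.4]{HLX} or \cite[Proposition 2]{PP18} under (\ref{E}), and \cite[Theorem 1.1]{CPexp} under (\ref{X}).

We now define the auxiliary process. Let $\varphi:\R\to(0,\infty)$ be $C^1$ and non-increasing, with
\begin{equation}\label{phi}
\varphi(+\infty)=0\qquad\textrm{and}\qquad G(w):=\int_{-\infty}^w\frac{\ud u}{\varphi(u)}<\infty .
\end{equation}
For $x\in\R$, let $W^x$ solve
\begin{equation}\label{W}
W^x_t=x+\xi_t-I^x_t,\qquad I^x_t=\int_0^t\varphi(W^x_s)\ud s .
\end{equation}
For each path of $\xi$ this is a locally Lipschitz differential equation for $I^x$. It has a unique solution up to the stopping time $\zeta_x$ at which $I^x$ reaches $\infty$. We put $W^x_t=-\infty$ for $t\ge\zeta_x$. By uniqueness, $W$ is a strong Markov process. We write
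\[
q_x(t)=\p(\zeta_x>t),\qquad q_{-\infty}(t)=0,
\]
and we say that $(I_k)$ holds if $\int^\infty w^{k-1}\varphi(w)\ud w<\infty$.

\begin{lemma}\label{flow}
Let $x\in\R$ and $t,\delta>0$.
\begin{itemize}
\item[i)] $W^{x+\delta}_t\ge W^x_t+\delta$.
\item[ii)] If $\int_0^t\varphi(x+\xi_s)\ud s\le\delta$, then $W^{x+\delta}_s\ge x+\xi_s$ for all $s\le t$. In particular $\zeta_{x+\delta}>t$.
\item[iii)] We have $\{x:\zeta_x>t\}=(M_t,\infty)$, where $G^{-1}(t)-\sup_{s\le t}\xi_s\le M_t<\infty$. In particular $\zeta_x\to0$ as $x\to-\infty$. The map $x\mapsto W^x_t$ is an increasing bijection from $(M_t,\infty)$ onto $\R$. We denote its inverse by $N_t$.
\item[iv)] If $\xi$ drifts to $+\infty$, then $\sup_tM_t<\infty$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
Solutions do not cross and $\varphi$ is non-increasing, so $I^{x+\delta}\le I^x$. This is (i). For (ii), if $I^{x+\delta}$ reached $\delta$ at a time $s<t$, we would have $\delta\le\int_0^s\varphi(x+\xi_u)\ud u<\delta$.

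The set in (iii) is open by continuous dependence on the initial value, and it is a non-empty upper interval by (i) and (ii). Let $b=\sup_{s\le t}\xi_s$. If $\zeta_x>t$, the positive function $s\mapsto G(x+b-I^x_s)$ has derivative at most $-1$ a.e.\ on $[0,t]$. Hence $G(x+b)>t$, which gives the bound on $M_t$. The map is onto because (\ref{W}) can be solved backwards from any terminal value: in reversed time $W-\xi$ increases, so that $\varphi(W)$ stays bounded.

In (iv), $\xi_t/t$ converges a.s.\ to a constant in $(0,\infty]$, see \cite[Theorem 7.2]{Kyp}. Choose $\epsilon>0$ below this constant and $w_0$ with $\varphi(w_0)\le\epsilon$. If $x+\inf_t(\xi_t-\epsilon t)>w_0$, then $W^x$ stays above $w_0$ forever.
\end{proof}

\begin{proposition}\label{repr}
Let $z,t>0$ and $k\in\{1,2\}$.
\begin{itemize}
\item[i)] Under (\ref{E}), take $\varphi(w)=e^w\psi_0(e^{-w})$. Then (\ref{phi}) holds, $(I_k)$ is equivalent to $(L_k)$, and
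\begin{align}
\e_z\big[1-e^{-\lambda Z_t}\big]&=\e\big[1-\exp\{-ze^{-N_t(-\log\lambda)}\}\big],\qquad\lambda>0,\label{reprlap}\\
\p_z(Z_t>0)&=\e\big[1-\exp\{-ze^{-M_t}\}\big]=\int_\R q_x(t)\,ze^{-x}e^{-ze^{-x}}\ud x.\label{reprsurv}
\end{align}
\item[ii)] Under (\ref{X}), take $\varphi(w)=e^{-w}|\psi_0(e^{w})|$ and replace $\xi$ by $-\xi$ in (\ref{W}). Then (\ref{phi}) holds, $(I_k)$ is equivalent to $(L'_k)$, and
\begin{equation}\label{reprexp}
\p_z(Z_t<\infty)=\e\big[\exp\{-ze^{M_t}\}\big]=\int_\R q_x(t)\,ze^{x}e^{-ze^{x}}\ud x .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
In both cases $\varphi$ is monotone by convexity of $\psi_0$ and vanishes at $+\infty$ by dominated convergence. The finiteness of $G$ is the integral test in (\ref{E}) or (\ref{X}).

In case (i), equation (\ref{backward}) says that $\xi_s-\log v_t(s,\lambda)$ solves (\ref{W}). Therefore $v_t(0,\lambda)=\exp\{-N_t(\xi_t-\log\lambda)\}$. Replacing $\lambda$ by $\lambda e^{\xi_t}$ in (\ref{laplace}) gives (\ref{reprlap}). Letting $\lambda\to\infty$ and using $q_x(t)=\p(M_t<x)$ gives (\ref{reprsurv}). Moreover
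\[
\varphi(w)\asymp\gamma^2e^{-w}+\int x\,(1\wedge xe^{-w})\mu(\ud x),
\]
and $\int_0^\infty w^{k-1}(1\wedge xe^{-w})\ud w$ is of order $x$ for $x\le1$ and of order $(1+\log x)^k$ for $x>1$. This proves the equivalence.

In case (ii), $\log v_t(s,\lambda)-\xi_s$ solves (\ref{W}) driven by $-\xi$. Therefore $v_t(0,\lambda)=\exp\{N_t(\log\lambda-\xi_t)\}$, and we let $\lambda\to0$. Here $\varphi(w)\asymp\int(x\wedge e^{-w})\mu(\ud x)$, and $\int_0^\infty w^{k-1}(x\wedge e^{-w})\ud w$ is of order $x(1+\log(1/x))^k$ for $x\le1$ and of order $1$ for $x>1$.
\end{proof}

{\bf Example 1. (No stable lower bound):} If $\gamma=0$ and $\int x^2\mu(\ud x)<\infty$, then $\psi_0(\lambda)$ is $O(\lambda^2)$ at $0$ and $o(\lambda^2)$ at $\infty$, so (\ref{lower}) fails for every $\beta$. This is the case for the tempered stable measures $\mu(\ud x)=e^{-x}x^{-2-a}\ud x$, $a\in(0,1)$, which satisfy (\ref{E}) and $(L_2)$. Mechanisms of order $\lambda\log^2\lambda$ at infinity also pass Grey's test and violate (\ref{lower}).

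\medskip

{\bf Example 2. (Logarithmic tails):} Let $\gamma>0$ and $\mu(\ud x)=x^{-2}(\log x)^{-1-a}\mathbf 1_{\{x>e\}}\ud x$ with $a>0$. Then (\ref{E}) holds, and $(L_k)$ holds exactly when $a>k$. For $a\in(1,2]$, the rates in the table are correct in the critical and strongly subcritical regimes, but not in the two regimes between them.

\section{The lifetime of the auxiliary process}

In this section $\varphi$ is any function as in (\ref{phi}). The letters $c,C$ denote positive constants which may change from line to line. For $y>0$, let $\tau_y=\inf\{t:y+\xi_t\le0\}$. We write $\kappa(\theta)=\log\e[e^{\theta\xi_1}]$. When this is finite, $\p^{(\theta)}$ is the Esscher transform, with density $e^{\theta\xi_t-\kappa(\theta)t}$ on $\F_t$. We call $\xi$ {\it non-lattice} if the law of $\xi_1$ is not carried by a set $a+b\mathbb Z$. We consider two hypotheses.
\begin{itemize}
\item[(O)] Spitzer's condition: $t^{-1}\int_0^t\p(\xi_s\ge0)\ud s\to\rho\in(0,1)$. In this case we put $r(t)=\p(\tau_1>t)$ and $\theta=0$.
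\item[(D)] $\xi$ is non-lattice, $\kappa$ is finite in a neighbourhood of some $\theta>0$, and $\kappa'(\theta)=0$. In this case we put $r(t)=(1+t)^{-3/2}e^{\kappa(\theta)t}$ and $\Q=\p^{(\theta)}$.
\end{itemize}
Under (D), we have $\kappa(\theta)<0$, and $\xi$ is centred with finite variance under $\Q$.

\subsection{Fluctuation theory}

Suppose that $\xi$ oscillates. Let $V(\ud a)$ and $\widehat V(\ud b)$ be the renewal measures of its descending and ascending ladder height processes. We put $V(y)=V([0,y))$, which vanishes for $y\le0$, and normalise by $V(1)=1$. The function $\widehat V$ is defined in the same way. Both are subadditive, so that $0\le V(w+d)-V(w)\le V(d)$ for $w\in\R$, $d>0$. We use the following known facts.
\begin{itemize}
\item[(F1)] $V(y+\xi_{t\wedge\tau_y})$ is a martingale \cite[Lemma 1]{CD}. It defines the law $\p^\uparrow_y$ by
\[
\p_y^\uparrow(\Lambda)=V(y)^{-1}\e[V(y+\xi_t);\Lambda,\tau_y>t],\qquad\Lambda\in\F_t .
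\]
\item[(F2)] There is $c_0>0$ such that, for measurable $g\ge0$ \cite[Theorem VI.20]{Ber},
\[
\e\int_0^{\tau_y}g(y+\xi_t)\ud t=c_0\int_{[0,y)}V(\ud a)\int_{[0,\infty)}\widehat V(\ud b)\,g(y-a+b).
\]
\item[(F3)] Under (O), $r$ is regularly varying with index $\rho-1$ and $\p(\tau_y>t)/r(t)\to V(y)$ \cite[Theorem VI.18]{Ber}. Moreover $\p(\tau_y>t)\le CV(y)r(t)$ for all $y>0$ and $t\ge1$.
\item[(F4)] If $\xi$ is centred with finite variance, then (O) holds and the ladder heights have finite mean \cite[Theorem 8]{DM}. Moreover $V(y)\sim cy$ and $\p(\tau_1>t)\sim ct^{-1/2}$.
\item[(F5)] Under (D), let $V,\widehat V$ refer to $\Q$. Then there is $c_1>0$ such that $\p(\tau_y>t)\sim c_1V(y)e^{\theta y}r(t)$ for every $y>0$. The law of $y+\xi_t$ under $\p(\,\cdot\mid\tau_y>t)$ converges weakly to the probability $\pi(\ud w)$ on $(0,\infty)$ proportional to $e^{-\theta w}\widehat V(w)\ud w$. This is due to Hirano \cite{Hir}; see also \cite[Section 4]{LX}.
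\end{itemize}
Let us recall why the last assertions of (F3) and (F4) hold. If $\phi$ is the bivariate exponent of the descending ladder process and $\mathbf e_q$ is an independent exponential time of rate $q$, then $\p(\tau_y>\mathbf e_q)=\phi(q,0)V_q(y)$, where $V_q\uparrow V$ as $q\downarrow0$. Thus $\p(\tau_y>t)\le C\phi(1/t,0)V(y)$, while $\phi(1/t,0)\sim c\,\p(\tau_1>t)$ by the Tauberian theorem. In the setting of (F4), $\partial_2\phi(q,0)/\phi(q,0)=\e[-\inf_{s\le\mathbf e_q}\xi_s]\sim cq^{-1/2}$ by Donsker's theorem and Doob's inequality, and the numerator tends to the mean ladder height.

We draw some consequences. By (F2) and subadditivity, an oscillating $\xi$ satisfies
\begin{equation}\label{green}
\int_0^\infty\p\big(y+\xi_t\in[j,j+1),\tau_y>t\big)\ud t\le C(1+y\wedge j),\qquad y>0,\ j\ge0.
\end{equation}
Indeed, the inner integral in (F2) is bounded, and it vanishes unless $a>y-j-1$. Under (D) we also have
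\begin{equation}\label{local}
\Q\big(y+\xi_t\in[j,j+1),\tau_y>t\big)\le C(1+y)(1+j)(1+t)^{-3/2}.
\end{equation}
This follows by the usual division of $[0,t]$ into thirds, for $t\ge3$. The first piece of the path must stay above $-y$, and the last piece, reversed, must stay above $-(j+1)$. By (F3) and (F4), these independent events have joint probability at most $C(1+y)(1+j)/t$. Given both pieces, the middle increment must fall in a prescribed unit interval. This has probability at most $Ct^{-1/2}$ by the Kolmogorov--Rogozin inequality.

Put $\overline V=1+V$ under (O) and $\overline V(y)=(1+y)e^{\theta y}$ under (D). From (F3), or from (\ref{local}) and the Esscher transform, we get in both cases
\begin{equation}\label{bound}
\p(\tau_y>t)\le C\,\overline V(y)r(t),\qquad\e[\overline V(y+\xi_t);\tau_y>t]<\infty,\qquad y>0,\ t\ge0.
\end{equation}
In both cases $r$ is non-increasing and $r(t+s)/r(t)\to e^{\kappa(\theta)s}$. Also, for any measure $\nu$ on $(0,\infty)$,
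\begin{equation}\label{conv}
\nu((t,\infty))\le a\,r(t)\ \textrm{ for all }t\ge0\quad\Longrightarrow\quad\int_{(0,t]}r(t-s)\nu(\ud s)\le Ca\,r(t)\ \textrm{ for all }t\ge0.
\end{equation}
Under (O), split the integral at $t/2$. Under (D), bound it by $Ca\sum_{0\le j\le t}r(j)r(t-j)$.

\begin{lemma}\label{perpetual}
Suppose that $\xi$ oscillates. Let $L>0$, $x\in\R$ and $A=\int_0^\infty\varphi(x+\xi_s)\ud s$. If $(I_2)$ holds, then $A<\infty$, $\p_L^\uparrow$-a.s. If $(I_2)$ fails and $\e[\xi_1^2]<\infty$, then $A=\infty$, $\p^\uparrow_L$-a.s.
\end{lemma}

\begin{proof}
By (\ref{green}), $\e^\uparrow_L[A]\le C\sum_{j\ge0}(1+j)\varphi(x-L+j)$, which gives the first claim. For the second we use the argument of Jeulin's lemma \cite{Jeu}. By optional stopping and (F4), for $s\ge1$,
\[
\e_L^\uparrow[L+\xi_s]\le C\e\big[(1+L+\xi_{s\wedge\tau_L})^2\big]\le C\big(1+\e[s\wedge\tau_L]\big)\le C\sqrt s .
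\]
Suppose that $\p^\uparrow_L(A\le n)=2\epsilon>0$ for some $n$. Choose $a>0$ such that $\p_L^\uparrow(\xi_s>a\sqrt s)\le\epsilon$ for all $s\ge1$. Then
\[
n\ge\e_L^\uparrow[A;A\le n]\ge\epsilon\int_1^\infty\varphi(x+a\sqrt s)\ud s,
\]
which implies $(I_2)$.
\end{proof}

\subsection{Uniform estimates}

For $x\in\R$ and $L>0$, let $T_L=\inf\{t:W^x_t\le x-L\}$. Note that $0<T_L\le\tau_L\wedge\zeta_x$.

\begin{lemma}\label{uniform}
Assume (O) or (D). Then, for all $x\in\R$, $L>0$ and $t\ge0$,
\begin{align}
q_x(t)&\le C(1+x^+)e^{\theta x^+}r(t),\label{dom}\\
\p(T_L\le t,\ \zeta_x>t+1)&\le\varepsilon_x(L)\,r(t),\label{barrier}
\end{align}
where $\varepsilon_x(L)$ does not depend on $t$ and tends to $0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Define
\[
a(x)=\sup_{t\ge0}\frac{\p(t<\tau_1<\zeta_x)}{r(t)}+\sup_{t\ge1}\frac{\p(\tau_1\wedge\zeta_x>t)}{r(t)} .
\]
For $t\ge1$, the Markov property at time $1$ and (\ref{bound}) bound both ratios by
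\[
C\e[\overline V(1+\xi_1);\tau_1\wedge\zeta_x>1].
\]
For $t<1$, the first ratio is at most $C\p(\tau_1<\zeta_x)$. By Lemma \ref{flow}(iii) and dominated convergence, $a(x)\to0$ as $x\to-\infty$.

Since $W^x_{\tau_1}\le x$, the strong Markov property and monotonicity in $x$ give
\begin{equation}\label{renewal}
q_x(t)\le\p(\tau_1\wedge\zeta_x>t)+\e\big[q_x(t-\tau_1);\tau_1\le t,\tau_1<\zeta_x\big].
\end{equation}
Let $b_n=\sup_{t\le n}q_x(t)/r(t)$, which is finite. By (\ref{bound}) and (\ref{conv}), we have $b_n\le C+Ca(x)b_n$ with $C$ independent of $n$ and $x$. Choose $x_0<0$ such that $Ca(x)\le1/2$ for $x\le x_0$. Then $q_x(t)\le2Cr(t)$ for all $t\ge0$ and $x\le x_0$. Using this bound in (\ref{renewal}), we obtain
\[
\omega(x):=\sup_{t\ge1}\frac{q_x(t)}{r(t)}\le Ca(x)\longrightarrow0\qquad\textrm{as }x\to-\infty .
\]
For $x>x_0$ and $\tau=\tau_{x-x_0}$, we have
\[
q_x(t)\le\p(\tau>t)+\e[q_{x_0}(t-\tau);\tau\le t]\le C\,\overline V(x-x_0)r(t),
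\]
again by (\ref{bound}) and (\ref{conv}). This proves (\ref{dom}).

Finally, the left-hand side of (\ref{barrier}) is at most
\[
\e[q_{x-L}(t+1-T_L);T_L\le t]\le\omega(x-L)\,\e[r(t-T_L);T_L\le t].
\]
Since $\p(T_L>s)\le q_x(s)$, (\ref{dom}) and (\ref{conv}) bound the last expectation by $r(t)$ times a constant that depends on $x$ but not on $L$.
\end{proof}

\subsection{The oscillating case}

\begin{proposition}\label{critlim}
Assume (O). If $R$ is a stopping time with $R\le\zeta_x$ for some $x\in\R$, then
\[
\lim_{t\to\infty}\frac{\p(R>t)}{r(t)}=\sup_{L>0}V(L)\p_L^\uparrow(R=\infty)<\infty .
\]
In particular, $h(x):=\lim_{t\to\infty}q_x(t)/r(t)$ exists for every $x$.
\end{proposition}

\begin{proof}
We first show, by the argument of \cite[Lemma 2.5]{AGKV}, that
\begin{equation}\label{agkv}
\p(R\wedge\tau_L>t)/r(t)\longrightarrow V(L)\p^\uparrow_L(R=\infty).
\end{equation}
Let $m(s)=V(L)\p_L^\uparrow(R>s)$ and $m(\infty)=\lim_sm(s)$. By the Markov property, (F3) and dominated convergence, $\p(R>s,\tau_L>t)/r(t)\to m(s)$ as $t\to\infty$. This gives the upper bound in (\ref{agkv}). For $a>1$ and large $t$,
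\begin{align*}
\p(R\wedge\tau_L>t)&\ge\p(R>s,\tau_L>at)-\p(s<R\le t,\tau_L>at)\\
&\ge\p(R>s,\tau_L>at)-Cr((a-1)t)\big(m(s)-m(t)\big).
\end{align*}
The lower limit in (\ref{agkv}) is therefore at least $a^{\rho-1}m(s)-C(a-1)^{\rho-1}(m(s)-m(\infty))$. Letting $s\to\infty$ and then $a\downarrow1$ proves (\ref{agkv}). In particular its right-hand side is non-decreasing in $L$.

Now (\ref{barrier}) gives
\[
\p(R\wedge\tau_L>t+1)\le\p(R>t+1)\le\p(R\wedge\tau_L>t)+\varepsilon_x(L)r(t).
\]
We divide by $r(t)$, and let $t\to\infty$ and then $L\to\infty$. The limit is finite by (\ref{dom}).
\end{proof}

When $(I_2)$ fails and the variance is finite, Lemma \ref{perpetual} shows that the total drift $I^x_\infty$ is infinite under $\p_L^\uparrow$. The next result says that $W^x$ can nevertheless live forever, as long as $(I_1)$ holds.

\begin{proposition}\label{critpos}
Assume (O). If $(I_1)$ holds, then $h(x)>0$ for all large $x$. If $\e[\xi_1^2]<\infty$ and $h(x)>0$ for some $x$, then $(I_1)$ holds.
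\end{proposition}

\begin{proof}
We replace the drift by jumps of a fixed size. Fix $x\in\R$ and $y,d>0$. For $s<\zeta_x$, put $Y_s=y+\xi_s-d\lfloor I^x_s/d\rfloor$, so that
\begin{equation}\label{sandwich}
W^x_s-x+y\le Y_s<W^x_s-x+y+d,\qquad Y_s\le y+\xi_s .
\end{equation}
Let $t_k$ be the time at which $I^x$ reaches $kd$, and let $S=\inf\{s:Y_s\le0\}$. Then $S\le\tau_y$, and $S<\zeta_x$ whenever $\zeta_x<\infty$. Fix $t>0$ and put $R=t\wedge S$ and $n=\lfloor I^x_R/d\rfloor$. The variable $n$ is bounded, since $\varphi(W^x_s)\le\varphi(x-y-d)$ for $s<S$.

Let $F,g\ge0$ be functions such that $F$ vanishes on $(-\infty,0]$, the increment $\Delta F(w)=F(w+d)-F(w)$ is bounded, and
\[
F(w+\xi_{s\wedge\tau_w})+\int_0^{s\wedge\tau_w}g(w+\xi_u)\ud u,\qquad s\ge0,
\]
is a martingale for each $w>0$. The process $Y$ has the increments of $\xi$, except for an extra jump $-d$ at each $t_k$, $k\ge1$. Applying optional stopping between $t_k\wedge R$ and $t_{k+1}\wedge R$, and summing over $k\ge0$, we get
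\begin{equation}\label{step}
\e[F(Y_R)]+\e\int_0^Rg(Y_s)\ud s=F(y)-\e\sum_{k=1}^n\Delta F(Y_{t_k}).
\end{equation}
By (F1), this applies to $(F,g)=(V,0)$.

Assume $(I_1)$. Take $y=d=1$ and $g(w)=\varphi(w+x-2)$, so that $\varphi(W_s^x)\le g(Y_s)$. Let
\[
H(u)=c_0\int g(u+b)\widehat V(\ud b),\qquad\epsilon=H(0)\le C\sum_{j\ge0}\varphi(j+x-2).
\]
For large $x$ we have $\epsilon\le1/3$. The function $H$ is continuous and decreases to $0$. Hence $H(u)=\nu([u,\infty))$, $u\ge0$, for a measure $\nu$ on $(0,\infty)$ of mass $\epsilon$. By (F2),
\[
F(w):=\e\int_0^{\tau_w}g(w+\xi_s)\ud s=\int_{[0,w)}H(w-a)V(\ud a)=\int\big(V(w)-V(w-u)\big)\nu(\ud u).
\]
The last expression vanishes for $w\le0$. As $0\le\Delta V\le1$, it shows that $F(1)\le\epsilon$ and $|\Delta F|\le\epsilon$. So (\ref{step}) yields
\[
\e[n]\le\e[I^x_R]\le\e\int_0^Rg(Y_s)\ud s\le\epsilon+\epsilon\,\e[n],
\]
and $\e[n]\le1/2$. Since $V(Y_R)=0$ on $\{S\le t\}$, (\ref{sandwich}) and (\ref{step}) for $(V,0)$ give
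\[
\p_1^\uparrow(\zeta_x>t)\ge\e[V(Y_R)]\ge1-\e[n]\ge1/2 .
\]
This holds for all $t$, so $h(x)\ge1/2$ by Proposition \ref{critlim}.

Assume now that $\e[\xi_1^2]<\infty$, so that $\xi$ is centred, and that $h(x)>0$. By (\ref{barrier}) and (F4), there are $L,c_2>0$ and $s_0\ge1$ such that $\p(T_L>s)\ge2c_2s^{-1/2}$ for $s\ge s_0$. The ladder heights have finite mean, so by the renewal theorem we can choose $d$ with $c_3:=\inf_{w>0}\Delta V(w)>0$. Take $y=L$. By (\ref{sandwich}), $Y$ is positive on $[0,T_L)$. Letting $t\to\infty$ in (\ref{step}) for $(V,0)$ gives
\[
c_3\,\e\big[\#\{k\ge1:t_k<T_L\}\big]\le V(L),
\]
and hence $\e[I^x_{T_L}]<\infty$. On the other hand, (F1) and (F4) show that for $a$ large enough,
\[
\p(\tau_L>s,\ \xi_s>a\sqrt s)\le V(L)/V(a\sqrt s)\le c_2s^{-1/2},\qquad s\ge1 .
\]
Since $W^x_s\le x+\xi_s$, we conclude that
\[
\infty>\e[I^x_{T_L}]\ge\int_{s_0}^\infty\varphi(x+a\sqrt s)\,\p(T_L>s,\ \xi_s\le a\sqrt s)\ud s\ge c_2\int_{s_0}^\infty\varphi(x+a\sqrt s)\frac{\ud s}{\sqrt s}.
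\]
This is $(I_1)$.
\end{proof}

\subsection{The case of negative drift}

We first show that, under $(I_2)$, the drift acts only near the two ends of the time interval.

\begin{lemma}\label{middle}
Assume (D) and $(I_2)$. For $K\in\R$, $L>0$ and $s\ge0$, the quantity
\[
D_{K,L}(s)=\limsup_{t\to\infty}\frac1{r(t)}\,\e\left[\int_s^{t-s}\varphi(\xi_u-K)\ud u;\ \tau_L>t\right]
\]
is finite, and it tends to $0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
For integers $j\ge0$, let
\[
a_j(u)=\Q\big(L+\xi_u\in[j,j+1),\tau_L>u\big),\qquad b_j(u)=\Q\big[e^{-\theta(j+1+\xi_u)};\tau_{j+1}>u\big].
\]
The Markov property at time $u$ and the Esscher transform give
\[
\e[\varphi(\xi_u-K);\tau_L>t]\le e^{\theta(L+1)}e^{\kappa(\theta)t}\sum_{j\ge0}\varphi(j-K-L)\,a_j(u)\,b_j(t-u).
\]
By (\ref{local}), $a_j(u)+b_j(u)\le C(1+j)(1+u)^{-3/2}$. By (\ref{green}) under $\Q$, $\int_0^\infty(a_j+b_j)\ud u\le C$. In both bounds $C$ depends on $L$ but not on $j$. One of $u$ and $t-u$ is at least $t/2$, so
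\[
D_{K,L}(s)\le C\sum_{j\ge0}(1+j)\varphi(j-K-L)\int_s^\infty\big(a_j(u)+b_j(u)\big)\ud u .
\]
Both claims follow from $(I_2)$ and dominated convergence.
\end{proof}

\begin{proposition}\label{weak}
Assume (D). Let $f$ be non-decreasing on $[-\infty,\infty)$ with $0\le f(w)\le q_w(1)$. Then $\e[f(W^x_t)]/r(t)$ has a finite limit as $t\to\infty$, for all $x$ outside a countable set. In particular so does $q_x(t)/r(t)$. If $(I_2)$ fails, these limits are $0$. If $(I_2)$ holds, then $\liminf_tq_x(t)/r(t)>0$ for all large $x$.
\end{proposition}

\begin{proof}
The choice $f(w)=q_w(1)$ gives $\e[f(W_t^x)]=q_x(t+1)$, so the second assertion follows from the first. Let $\overline h(x)$ and $\underline h(x)$ be the upper and lower limits of $\e[f(W^x_t)]/r(t)$. They are non-decreasing in $x$, and finite by (\ref{dom}).

Fix $x$ and $K,L,s>0$, and let $\Lambda_s=\{x-I^x_s\ge-K\}$. Outside $\Lambda_s$ we have $W^x_t\le\xi_t-K$ for $t\ge s$. Also $\e[f(W^x_t);\tau_L\le t]\le\varepsilon_x(L)r(t)$ by (\ref{barrier}). Since $\pi$ has no atoms, (F5) applies to bounded monotone test functions, and we get
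\begin{equation}\label{split}
\overline h(x)\le\varepsilon_x(L)+\varepsilon'(K,L)+\limsup_{t\to\infty}\frac{\e[f(W^x_t);\Lambda_s,\tau_L>t]}{r(t)},
\end{equation}
where $\varepsilon'(K,L)=c_1V(L)e^{\theta L}\int f(w-L-K)\pi(\ud w)$. By Lemma \ref{flow}(iii), $\varepsilon'(K,L)\to0$ as $K\to\infty$.

Suppose that $(I_2)$ fails. By the Markov property at time $s$, (F5) and (\ref{bound}),
\[
\p(\Lambda_s,\tau_L>t)/r(t)\longrightarrow c_1V(L)e^{\theta L}\,\Q^\uparrow_L(\Lambda_s).
\]
As $I^x_s\ge\int_0^s\varphi(x+\xi_u)\ud u$, Lemma \ref{perpetual} under $\Q$ shows that $\Q^\uparrow_L(\Lambda_s)\to0$. Letting $s$, $K$ and $L$ tend to infinity in (\ref{split}), in this order, gives $\overline h(x)=0$.

Suppose now that $(I_2)$ holds. We switch off the drift on $[s,t-s]$. More precisely, for $t>2s$ and on $\Lambda_s$, let $\widetilde W_t$ be the value at time $t$ of the solution of (\ref{W}) that starts at time $t-s$ from $x-I^x_s+\xi_{t-s}$. Then $\widetilde W_t\ge W^x_t$. Put
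\[
U_s(t)=\e[f(\widetilde W_t);\Lambda_s,\tau_L>t].
\]
Condition on $\F_s$, and write $a=x-I^x_s$ and $y=L+\xi_s$. On $\Lambda_s\cap\{\tau_L>s\}$ the conditional expectation equals
\[
\e[f_a(y+\xi_{t-2s});\tau_y>t-2s],\qquad\textrm{where}\quad f_a(w)=\e[f(W^{a+w-L}_s);\tau_w>s],
\]
with $a$ and $y$ treated as constants. The function $f_a$ is bounded and non-decreasing. By (F5), (\ref{bound}) and dominated convergence, $U_s(t)/r(t)$ has a limit $\ell_s$, and $\ell_s$ bounds the last term of (\ref{split}).

Let $\delta>0$. By Lemma \ref{flow}(i), $W^{x+\delta}_s\ge W^x_s+\delta$. If $\Lambda_s$ occurs and $\int_s^{t-s}\varphi(\xi_u-K)\ud u\le\delta$, then Lemma \ref{flow}(ii), applied from time $s$, gives $W^{x+\delta}_{t-s}\ge x-I^x_s+\xi_{t-s}$. In that case $W^{x+\delta}_t\ge\widetilde W_t$. By Markov's inequality, $\ell_s\le\underline h(x+\delta)+D_{K,L}(s)/\delta$, and so
\[
\overline h(x)\le\underline h(x+\delta)+\varepsilon_x(L)+\varepsilon'(K,L)+D_{K,L}(s)/\delta .
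\]
We let $s$, $K$ and $L$ tend to infinity, in this order, and obtain $\overline h(x)\le\underline h(x+\delta)$ from Lemma \ref{middle}. Thus $\overline h=\underline h$ at every continuity point of the monotone function $\underline h$.

Finally, for $x>0$, Lemma \ref{flow}(ii) gives
\[
q_x(t)\ge\p\left(\tau_1>t,\ \int_0^t\varphi(\xi_u)\ud u\le x\right).
\]
Therefore $\liminf_tq_x(t)/r(t)\ge c_1e^\theta-D_{0,1}(0)/x$, which is positive for large $x$.
\end{proof}

\section{Long-term behaviour}

\subsection{Explosion probability}

\begin{theorem}\label{thexp}
Let $Z$ be a CB-process in the environment $\xi$ whose mechanism satisfies (\ref{X}), and let $z>0$.
\begin{itemize}
\item[i)] Subcritical-explosion. If $\xi$ drifts to $-\infty$, then $\lim_{t\to\infty}\p_z(Z_t<\infty)\in(0,1)$.
\item[ii)] Critical-explosion. If $\xi$ satisfies Spitzer's condition (O), then
\[
\lim_{t\to\infty}\frac{\p_z(Z_t<\infty)}{\p(\xi_s<1\textrm{ for all }s\le t)}
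\]
exists and is finite. It is positive if $(L'_1)$ holds. When $\e[\xi_1^2]<\infty$, the denominator is equivalent to $ct^{-1/2}$, and the limit is positive if and only if $(L_1')$ holds.
\item[iii)] Supercritical-explosion. Suppose that $\xi$ is non-lattice and that, for some $\theta>0$, $\kappa$ is finite near $-\theta$ and $\kappa'(-\theta)=0$. Then
\[
\lim_{t\to\infty}t^{3/2}e^{-\kappa(-\theta)t}\,\p_z(Z_t<\infty)
\]
exists and is finite. It is positive if and only if $(L'_2)$ holds.
\end{itemize}
\end{theorem}

\begin{proof}
We use Proposition \ref{repr}(ii) and apply the previous results to $-\xi$. Part (i) follows from Lemma \ref{flow}(iv), since $M_t$ increases to a finite limit. In (ii), $-\xi$ satisfies (O), and in (iii) it satisfies (D). The bound (\ref{dom}) is integrable against $ze^xe^{-ze^x}\ud x$. We may therefore divide (\ref{reprexp}) by $r(t)$ and pass to the limit under the integral. Propositions \ref{critlim} and \ref{critpos} give (ii), and Proposition \ref{weak} gives (iii).
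\end{proof}

\begin{rem}
The limit in (ii) is also positive under the moment condition of \cite{CPexp},
\[
\int_{0+}x\,V(\log(1/x))\,\widehat V(\log(1/x))\,\mu(\ud x)<\infty,
\]
which can be weaker than $(L_1')$ for very heavy-tailed environments. Indeed, subadditivity gives $\int V(b+1)(1\wedge e^{l-b})\widehat V(\ud b)\le CV(l)\widehat V(l)$ for $l\ge1$, so the condition implies $\int V(b+1)\varphi(b-1)\widehat V(\ud b)<\infty$. In the notation of Section 3, (F2) then shows that $\int_0^\infty\varphi(\xi_s)\ud s$ has finite mean under $\p_1^\uparrow$. Lemma \ref{flow}(ii) and Proposition \ref{critlim} give $h(x)>0$ for large $x$.
\end{rem}

\subsection{Survival probability}

\begin{theorem}\label{thsurv}
Let $Z$ be a CB-process in the environment $\xi$ whose mechanism satisfies (\ref{E}), and let $z>0$.
\begin{itemize}
\item[i)] Supercritical. If $\xi$ drifts to $+\infty$, then $\lim_{t\to\infty}\p_z(Z_t>0)\in(0,1)$.
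\item[ii)] Critical. If $\xi$ satisfies Spitzer's condition (O), then
\[
\lim_{t\to\infty}\frac{\p_z(Z_t>0)}{\p(\xi_s>-1\textrm{ for all }s\le t)}
\]
exists and is finite. It is positive if $(L_1)$ holds. When $\e[\xi_1^2]<\infty$, the denominator is equivalent to $ct^{-1/2}$, and the limit is positive if and only if $(L_1)$ holds.
\item[iii)] Weakly subcritical. Suppose that $\xi$ is non-lattice and that, for some $\theta\in(0,1)$, $\kappa$ is finite near $\theta$ and $\kappa'(\theta)=0$. Then
\[
\lim_{t\to\infty}t^{3/2}e^{-\kappa(\theta)t}\,\p_z(Z_t>0)
\]
exists and is finite. It is positive if and only if $(L_2)$ holds.
\item[iv)] Intermediately subcritical. Suppose that $\kappa(1)<\infty$ and that $\xi$ satisfies (O) under $\p^{(1)}$. Then there is $\mathbf c\in[0,\infty)$, independent of $z$, such that
\[
\lim_{t\to\infty}\frac{e^{-\kappa(1)t}\,\p_z(Z_t>0)}{\p^{(1)}(\xi_s<1\textrm{ for all }s\le t)}=\mathbf cz .
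\]
We have $\mathbf c>0$ if $(L_2)$ holds. When $\e[\xi_1^2e^{\xi_1}]<\infty$, the denominator is equivalent to $ct^{-1/2}$, and $\mathbf c>0$ if and only if $(L_2)$ holds.
\item[v)] Strongly subcritical. Suppose that $\kappa(1)<\infty$ and $\e[\xi_1e^{\xi_1}]<0$. Then there is $\mathbf c\in[0,\infty)$, independent of $z$, such that
\[
\lim_{t\to\infty}e^{-\kappa(1)t}\,\p_z(Z_t>0)=\mathbf cz .
\]
We have $\mathbf c>0$ if and only if $(L_1)$ holds.
\end{itemize}
\end{theorem}

\begin{proof}
We use Proposition \ref{repr}(i). Part (i) follows from Lemma \ref{flow}(iv). In (ii) and (iii) we have $\theta<1$, so the bound (\ref{dom}) is integrable against $ze^{-x}e^{-ze^{-x}}\ud x$. These two parts then follow from (\ref{reprsurv}), dominated convergence, and Propositions \ref{critlim}, \ref{critpos} and \ref{weak}.

For the last two regimes, write $\Q=\p^{(1)}$. Let $p(t)$ be the denominator in case (iv), and let $p(t)=1$ in case (v). For $y\in\R$, let $X^y$ solve
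\[
X^y_t=y-\xi_t+J^y_t,\qquad J^y_t=\int_0^t\varphi(X^y_s)\ud s .
\]
The solution exists for all times and satisfies
\begin{equation}\label{J}
\int_0^t\varphi(y+J^y_t-\xi_s)\ud s\le J^y_t\le\int_0^t\varphi(y-\xi_s)\ud s .
\end{equation}
Equation (\ref{W}), read backwards from the terminal value $y$, is the equation for $X^y$ with $\xi$ replaced by $(\xi_t-\xi_{(t-s)-})_{s\le t}$. This process has the law of $(\xi_s)_{s\le t}$, so $N_t(y)$ has the law of $X^y_t$. Put $f_z(x)=e^x(1-\exp\{-ze^{-x}\})$, which lies in $(0,z]$ and tends to $z$ as $x\to\infty$. The Esscher transform gives
\begin{equation}\label{esscher}
\e\big[1-\exp\{-ze^{-N_t(y)}\}\big]=e^{\kappa(1)t}e^{-y}\,\Q\big[e^{-J^y_t}f_z(X^y_t)\big].
\end{equation}
Let $k_y(t)=\Q[e^{-J^y_t}]$. We claim that
\begin{equation}\label{k}
k(y):=\lim_{t\to\infty}\frac{k_y(t)}{p(t)}\ \textrm{ exists},\qquad\textrm{and}\qquad k_y(t)\le C(1+y^+)p(t).
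\end{equation}

In case (v) this is clear, with $k(y)=\Q[e^{-J^y_\infty}]$. Under $\Q$, $-\xi_t/t$ tends to a finite positive constant. By (\ref{J}), $J_\infty^y$ is a.s.\ finite if $(I_1)$ holds and a.s.\ infinite otherwise. So $k$ is everywhere positive under $(L_1)$ and vanishes identically otherwise.

In case (iv) we apply Section 3 to the process $-\xi$ under $\Q$, which satisfies (O). In this paragraph, $\zeta$ and $\Q^\uparrow_L$ refer to that process. For $b>0$, let $R_b=\inf\{t:J^y_t\ge b\}$. By the first inequality in (\ref{J}) and Lemma \ref{flow}(ii), we have $R_b\le\zeta_{y+2b}$. Since
\[
k_y(t)=\int_0^\infty e^{-b}\,\Q(R_b>t)\ud b,
\]
the claim (\ref{k}) follows from Proposition \ref{critlim} and (\ref{dom}). The same proposition shows that $k(y)>0$ if and only if $\Q^\uparrow_L(J^y_\infty<\infty)>0$ for some $L$. By (\ref{J}) and Lemma \ref{perpetual}, $k$ is everywhere positive under $(L_2)$. It vanishes identically if $(L_2)$ fails and $\Q[\xi_1^2]<\infty$.

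We now treat both cases together. The function $w\mapsto k_w(1)$ is non-decreasing and smaller than $1$. By the Markov property and (\ref{k}), for every $K$,
\[
\big(1-k_K(1)\big)\,\Q\big[e^{-J^y_t};X^y_t\le K\big]\le k_y(t)-k_y(t+1)=o(p(t)).
\]
It follows that
\begin{equation}\label{kz}
\Q\big[e^{-J^y_t}f_z(X^y_t)\big]/p(t)\longrightarrow zk(y).
\end{equation}
By the flow property, $M_{t+1}=N_t(M')$, where $M'$ is a copy of $M_1$ independent of $\F_t$. Hence (\ref{reprsurv}) and (\ref{esscher}) give
\[
\p_z(Z_{t+1}>0)=e^{\kappa(1)t}\int_\R e^{-y}\,\Q\big[e^{-J^y_t}f_z(X^y_t)\big]\,\p(M_1\in\ud y).
\]
The strong Markov property yields
\[
\p\Big(\sup_{s\le1}\xi_s>a+b\Big)\,\p\Big(\inf_{s\le1}\xi_s>-b\Big)\le\p(\xi_1>a),\qquad a,b>0,
\]
so $\exp\{\sup_{s\le1}\xi_s\}$ is integrable. By Lemma \ref{flow}(iii), so is $e^{-M_1}(1+M_1^+)$. Thanks to (\ref{k}) and (\ref{kz}), dominated convergence now proves (iv) and (v), with
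\[
\mathbf c=e^{-\kappa(1)}\,\e\big[e^{-M_1}k(M_1)\big].\qedhere
\]
\end{proof}

\begin{rem}
The limit theorem of \cite{CPstrong} for the intermediate regime is stated under $(L_1)$. Part (iv) shows that the constant appearing there is positive only if $(L_2)$ holds.
\end{rem}

\subsection{The process conditioned on survival}

For stable mechanisms in a Brownian environment, Yaglom limits were recently obtained by Li et al.\ \cite{LZZ}. Our estimates give their existence in the present setting.

\begin{proposition}\label{yaglom}
In cases (iii), (iv) and (v) of Theorem \ref{thsurv}, suppose that the limit is positive. Then the law of $Z_t$ under $\p_z(\,\cdot\mid Z_t>0)$ converges weakly to a probability measure on $(0,\infty)$. In cases (iv) and (v), this measure does not depend on $z$.
\end{proposition}

\begin{proof}
Write $\lambda=e^{-y}$. We first show that $\e_z[1-e^{-\lambda Z_t}]/\p_z(Z_t>0)$ has a limit, and that this limit tends to $0$ with $\lambda$. In cases (iv) and (v), (\ref{reprlap}), (\ref{esscher}) and (\ref{kz}) give the limit $e^{-y}k(y)/\mathbf c$. It tends to $0$ as $y\to\infty$ by (\ref{k}).

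In case (iii), put $g_y(w)=\p(W^w_1>y)\le q_w(1)$. By (\ref{reprlap}),
\[
\e_z[1-e^{-\lambda Z_{t+1}}]=\int_\R\e[g_y(W^x_t)]\,ze^{-x}e^{-ze^{-x}}\ud x,
\]
so the limit exists by Proposition \ref{weak} and (\ref{dom}). Moreover, (\ref{barrier}) and (F5) give
\[
\limsup_{t\to\infty}\frac{\e[g_y(W^x_t)]}{r(t)}\le\varepsilon_x(L)+c_1V(L)e^{\theta L}\int g_y(x+w-L)\pi(\ud w).
\]
Letting $y\to\infty$ and then $L\to\infty$, we see that the left-hand side tends to $0$ as $y\to\infty$. Dominated convergence in $x$ proves the claim.

By the continuity theorem, the conditional laws converge to a probability on $[0,\infty)$. It remains to exclude an atom at $0$. For every $u>0$ the map $x\mapsto\exp\{-ue^{-x}\}$ is $1$-Lipschitz, so (\ref{reprlap}) and (\ref{reprsurv}) give $\e_u[e^{-\lambda Z_1};Z_1>0]\le\e[1\wedge(N_1(y)-M_1)]$. By the Markov property,
\[
\e_z\big[e^{-\lambda Z_{t+1}}\,\big|\,Z_{t+1}>0\big]\le\frac{\p_z(Z_t>0)}{\p_z(Z_{t+1}>0)}\,\e\big[1\wedge(N_1(y)-M_1)\big].
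\]
The ratio is bounded in $t$, and the last expectation tends to $0$ as $\lambda\to\infty$.
\end{proof}

\section{The Brownian case}

The model of \cite{PP} corresponds to $\xi_t=\sigma B_t+\mathbf mt$, where $B$ is a standard Brownian motion and $\sigma>0$. Here $\kappa(\theta)=\mathbf m\theta+\sigma^2\theta^2/2$ attains its minimum $-\mathbf m^2/2\sigma^2$ at $-\mathbf m/\sigma^2$. All the moment and non-lattice assumptions on $\xi$ hold, so Theorems \ref{thexp} and \ref{thsurv} give the table of the Introduction. In the critical regime the constant has a closed form for every mechanism.

\begin{proposition}
Assume (\ref{E}) and $\xi=\sigma B$. Then, with the convention $e^{-\infty}=0$,
\[
\lim_{t\to\infty}\sqrt t\ \p_z(Z_t>0)=\frac{\sqrt2}{\sigma\sqrt\pi}\int_0^\infty(1-e^{-z\lambda})\exp\left\{-\frac2{\sigma^2}\int_0^\lambda\frac{\psi_0(u)}{u^2}\ud u\right\}\frac{\ud\lambda}\lambda .
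\]
\end{proposition}

\begin{proof}
The inner integral equals $\int_{-\log\lambda}^\infty\varphi(w)\ud w$. If $(I_1)$ fails, both sides vanish. Assume $(I_1)$, and consider the scale function of the diffusion $W$,
\[
\mathbf s(w)=\int_{-\infty}^w\exp\left\{-\frac2{\sigma^2}\int_y^\infty\varphi(u)\ud u\right\}\ud y .
\]
It satisfies $0<\mathbf s'\le1$, $\mathbf s(-\infty)=0$ and $\mathbf s(w)\sim w$ as $w\to\infty$. Here $V(y)=y$ and $r(t)\sim\sqrt{2/(\pi\sigma^2t)}$. By (\ref{barrier}) and (\ref{agkv}) with $R=T_L$,
\[
h(x)=\lim_{L\to\infty}\lim_{t\to\infty}\e[L+\xi_t;T_L>t],\qquad\textrm{where}\quad L+\xi_t=(W^x_t-x+L)+I^x_t .
\]
The time $T_L$ is a.s.\ finite, and $\e[I^x_{t\wedge T_L}]=x-\e[W^x_{t\wedge T_L}]\le L$ by continuity of the paths. Hence $\e[I^x_t;T_L>t]\to0$. By optional stopping,
\[
\e[\mathbf s(W^x_t)-\mathbf s(x-L);T_L>t]=\mathbf s(x)-\mathbf s(x-L).
\]
Since $\mathbf s(w)\sim w$ and $\p(T_L>t)\to0$, the expectation $\e[W^x_t-x+L;T_L>t]$ converges to the same value. Therefore $h=\mathbf s$. We insert this in (\ref{reprsurv}), using (\ref{dom}), integrate by parts and put $\lambda=e^{-x}$.
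\end{proof}

For $\psi_0(\lambda)=c_\beta\lambda^{1+\beta}$, the change of variable $x=2c_\beta\lambda^\beta/(\beta\sigma^2)$ turns this formula into the integral found in the proof of Theorem 3(ii) of \cite{PP}.

\end{document}
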